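\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\D}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\underline{1}}
\newcommand{\Gs}{\mathbf{G}}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\Qs}{\mathbf{Q}}
\newcommand{\Us}{\mathbf{U}}
\newcommand{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
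\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Gradings on Cartan type Lie algebras over arbitrary fields]{Group gradings on restricted Cartan type Lie algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be any field of characteristic $p>0$ and let $G$ be an abelian group. We classify, up to isomorphism, the $G$-gradings on all $\FF$-forms of the restricted Witt, special and contact Lie algebras and, for odd $p$, of the restricted Hamiltonian algebras. Only a few small algebras, each solvable or classical, are excluded. The tools are a graded Darboux--Weinstein theorem and a computation of automorphism group schemes that works in characteristics $2$ and $3$. In characteristic $2$, the Hamiltonian algebras are shown to have gradings that do not come from the coordinate algebra.
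\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is a field of characteristic $p>0$ with algebraic closure $\overline{\FF}$, and $G$ is an abelian group with identity element $e$.

\begin{df}
An $\FF$-algebra $U$ is \emph{$G$-graded} if it is given a decomposition $U=\bigoplus_{g\in G}U_g$ with $U_gU_h\subset U_{gh}$. The degrees $g$ with $U_g\ne0$ form the \emph{support}. An \emph{isomorphism} of $G$-graded algebras is an algebra isomorphism that preserves degrees.
\end{df}

\begin{df}
A \emph{form} of $U$ is an $\FF$-algebra $U'$ with $U'\otimes\overline{\FF}\cong U\otimes\overline{\FF}$. A \emph{$G$-graded form} of $U$ is a form equipped with a $G$-grading.
\end{df}

Bahturin and Kochetov \cite{BK} classified the $G$-gradings on the simple restricted Lie algebras of Witt and special type when $\FF$ is algebraically closed and $p>3$. For Witt algebras they also covered $p=2,3$; see \cite[Chapter 7]{EK} for an exposition. McGraw \cite{McG} described the gradings on graded Cartan type algebras by groups without $p$-torsion, again over algebraically closed fields. Krutov and Lebedev \cite{KL} list the problem in characteristics $2$ and $3$ as open for Lie algebras of vector fields. Forms of Cartan type algebras, without gradings, were studied in \cite{AS,Wa1,SW,Sk1}.

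The purpose of this paper is to remove both assumptions on the field from the classification of \cite{BK}. We classify all $G$-graded forms of the Witt algebras (Theorem \ref{thW}), the special algebras (Theorem \ref{thS}) and the contact algebras (Theorem \ref{thK}) over every field of positive characteristic. We do the same for the Hamiltonian algebras over every field of odd characteristic (Theorem \ref{thH}). The small algebras that we omit are listed in Section \ref{sec2}.

For Witt algebras the invariants are a graded subalgebra $\cD$ of the group algebra $\FF^{1/p}G$ and a multiset in the quotient of $G$ by the support of $\cD$. For the other types one adds the degree of the defining differential form and its restriction to $\cD$. Contact algebras in characteristic $2$ require one more invariant, a graded quadratic module. Remark \ref{underlying} tells which form a given set of invariants lives on, and Corollary \ref{split} makes the answer explicit for the split algebras.

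As in \cite{BK}, gradings are transferred to a commutative algebra by means of automorphism group schemes. The further step here is to regard $\operatorname{Spec}\cD$ as a submanifold and to reconstruct the geometric structure from it. This is modelled on the theorems of Moser and Weinstein and on the constant rank embedding theorem of Marle \cite{Ma}. Ungraded normal forms in characteristic $p$ are due to Skryabin \cite{Sk3} and to Bezrukavnikov and Kaledin \cite{BeKa}. The link between $1$-forms and quadratic forms in characteristic $2$ appears in \cite{Sk3,Leb}.

One series is not classified here: the Hamiltonian algebras in characteristic $2$. For them the transfer itself fails (Proposition \ref{fail}).

Section \ref{sec2} introduces the algebras. Section \ref{sec3} deals with their automorphism group schemes, and Section \ref{sec4} contains the classification.

\section{Cartan type Lie algebras}\label{sec2}

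Our reference is \cite[Section 4.2]{St}. Let $\ca=\FF[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, with maximal ideal $\M$ and de Rham complex $\Omega^\bullet$, and let $W=W(m;\one)=\Der(\ca)$. In the Hamiltonian case ($m=2r$) the variables are called $x_1,\dots,x_r,y_1,\dots,y_r$. In the contact case ($m=2r+1$) there is a further variable $z$. We put $w_i=x_iy_i$. The \emph{top monomial} is the product of the $(p-1)$-st powers of all variables. Set
\[
\omega_S=dx_1\wedge\dots\wedge dx_m,\qquad \omega_H=\sum dx_i\wedge dy_i,\qquad \omega_K=dz-\sum y_i\,dx_i .
\]

\begin{df}\label{dfL}
Let $S$ and $H$ be the annihilators in $W$ of $\omega_S$ and $\omega_H$, and let $K$ be the stabilizer of $\ca\omega_K$. In types $X=W,S,H,K$, respectively, put
\[
L=W,\ S^{(1)},\ H^{(2)},\ K^{(1)}\qquad\text{and}\qquad \ell_X=0,\ \FF\omega_S,\ \FF\omega_H,\ \ca\omega_K .
\]
\end{df}

The special algebra in two variables is treated as Hamiltonian. Everywhere except in Proposition \ref{fail}, the parameters lie in the following range:
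\begin{equation}\label{range}
\begin{array}{c|cccc}
 & W & S & H & K\\ \hline
p\ge5 & m\ge1 & m\ge3 & r\ge1 & r\ge1\\
p=3 & m\ge2 & m\ge3 & r\ge2 & r\ge1\\
p=2 & m\ge3 & m\ge4 & \text{none} & r\ge2
\end{array}
\end{equation}
Apart from type $H$ with $p=2$, this omits only algebras that are known to be solvable or classical. For $p=3$ these are $W(1;\one)\cong\mathfrak{sl}_2$ and $H(2;\one)^{(2)}\cong\mathfrak{psl}_3$. For $p=2$ they are the solvable algebra $W(1;\one)$, $W(2;\one)\cong K(3;\one)\cong\mathfrak{sl}_3$ and $S(3;\one)^{(1)}\cong\mathfrak{psl}_4$.

The algebra $S^{(1)}$ is spanned by the fields $D_{ij}(f)=\D_j(f)\D_i-\D_i(f)\D_j$, for every $p$. Indeed, these span the space of all $\xi$ for which $\iota_\xi\omega_S$ is exact, and this space contains $[S,S]$ by Cartan's formula. Conversely, for a monomial $f$, the field $D_{ij}(f)$ is a multiple of some $[\D_l,D_{ij}(x_lf)]$ or, if $f$ is the top monomial, of $[x_i\D_i-x_l\D_l,D_{ij}(f)]$ with $l\ne i,j$.

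The algebra $H^{(2)}$ is the span of all monomials but the top one, taken modulo constants, with the bracket $\{f,g\}=\sum(f_{x_i}g_{y_i}-f_{y_i}g_{x_i})$.

The map $\xi\mapsto\omega_K(\xi)$ identifies $K$ with $\ca$, the bracket becoming
\[
[f,g]=\{f,g\}+\hat f g_z-f_z\hat g,\qquad \hat f=f-\sum y_if_{y_i}.
\]
Since $[1,f]=f_z$, $[y_i,f]=-f_{x_i}$ and $[x_i,f]=f_{y_i}+x_if_z$, the algebra $K^{(1)}$ contains every monomial except possibly the top one. If $w^d=\prod w_i^{d_i}$ and $|d|=\sum d_i$, then
\begin{equation}\label{Kbr}
[zx_i,\,z^by_iw^d]=(d_i+1)\,z^{b+1}w^d+(b+|d|)\,z^bw_iw^d .
\end{equation}

We grade $\ca$ by a lattice $\Lambda$ of \emph{weights}. In types $W$ and $S$, it has basis $\ve_1,\dots,\ve_m$ and $\wt x_i=\ve_i$. In types $H$ and $K$, it has basis $\ve_1,\dots,\ve_r,\eta$, with $\wt x_i=\ve_i$, $\wt y_i=\eta-\ve_i$ and $\wt z=\eta$. The element of $L$ given by a monomial $f$ then has weight $\wt f-\eta$. Putting $\deg\ve_i=1$ and $\deg\eta=2$ gives the usual $\ZZ$-grading $L=\bigoplus L_k$.

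The subalgebra $L_{<0}$ has a basis $E_1,\dots,E_m$ of weight vectors, which is also an $\ca$-basis of $W$. Their weights are the negatives of the weights of the variables, so no two are proportional.

Let $\ft\subset L_0$ be spanned by the $x_i\D_i$ in type $W$, by the $x_i\D_i-x_j\D_j$ in type $S$, by the $w_i$ in type $H$, and by the $w_i$ and $z$ in type $K$. Write $\mu_i$ for the coefficient of $\ve_i$ in a weight $\mu$. Then $\mu$ vanishes on $\ft$ if and only if
\begin{equation}\label{vanish}
\mu\in p\Lambda\ \ (W,K);\qquad \mu_1\equiv\dots\equiv\mu_m \bmod p\ \ (S);\qquad p\mid\mu_i\text{ for all }i\ \ (H).
\end{equation}

\begin{lemma}\label{trans}
Let $M$ be one of $\ca$, $W$, $\Omega^k$. Then $\M M$ contains no nonzero $L_{<0}$-stable subspace. The centralizer of $L$ in $W$ is zero. The centralizer of $L_{<0}$ in $L$ is $L_{-2}$ in type $K$ and $L_{-1}$ otherwise.
\end{lemma}

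\begin{proof}
Let $v\in\M^nM\setminus\M^{n+1}M$ with $n\ge1$. Some partial derivative of the leading term of $v$ is nonzero, so $E_iv\notin\M^nM$ for some $i$. This proves the first claim. Hence a weight vector of $W$ that commutes with $L_{<0}$ has the weight of some $E_j$. Such a weight does not vanish on $\ft$, which gives the second claim. The third follows because $L_{<0}$ is a Heisenberg algebra in type $K$ and is abelian otherwise.
\end{proof}

\section{Automorphism group schemes}\label{sec3}

Let $\AAut(\ca,\ell_X)$ be the stabilizer of $\ell_X$ in the group scheme $\AAut(\ca)$. It acts on $L$ by conjugation, because annihilators, stabilizers and derived algebras commute with extension of scalars.

\begin{theorem}\label{aut}
In the range \eqref{range}, the morphism $\Ad:\AAut(\ca,\ell_X)\to\AAut(L)$ is an isomorphism of group schemes.
\end{theorem}

This is known for $W$ \cite{Wa1,Sk2}, and for $S$ and $H$ when $p>3$ \cite{BK}. It also overlaps with Skryabin's general results on forms \cite{Sk1}. Since we need all four types in small characteristic, we give a complete proof. We may assume in this section that $\FF=\overline{\FF}$. The first lemma is classical for $p>3$ \cite[Theorem 7.1.2]{St}.

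\begin{lemma}\label{der}
Every derivation of $L$ of negative degree is inner.
\end{lemma}

\begin{proof}
Let $\delta$ be an outer derivation of weight $\mu$ with $\deg\mu<0$. For $h\in\ft$, the derivation $\mu(h)\delta=[\ad h,\delta]$ is inner, so \eqref{vanish} holds. In particular $\deg\mu\le-2$ in type $K$. Thus $\delta L_{<0}=0$ in all types.

Let $k\ge0$ be minimal with $\delta L_k\ne0$. By Lemma \ref{trans}, $\delta L_k$ lies in the lowest component of $L$. Also $\delta[L_i,L_{k-i}]=0$ for $0<i<k$. In types $W$, $S$, $H$ with $k\ge1$, the map $\delta:L_k\to L_{-1}$ is $L_0$-linear. It is then surjective, as $L_{-1}$ is irreducible.

\emph{Types $W$ and $S$.} Suppose $k=0$. Then the coordinates of $-\mu$ have sum $1$, and at most three of them are nonzero. By \eqref{vanish}, we must be in type $S$ and none of them can be zero. So $m=3$ and $-\mu$ is a permutation of $(1,1,-1)$. This forces $p=2$, which is excluded.

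Hence $k\ge1$, and $-\mu-\ve_j$ is a weight of $L$ for every $j$. The coordinates of weights of $W$ lie in $[-1,p-1]$, and in $[-1,p-2]$ if $m=1$. So those of $-\mu$ lie in $[0,p-1]$. In type $W$ this contradicts \eqref{vanish}.

In type $S$ we get $-\mu=c\one$, where $\one=\sum\ve_i$ and $c\ge1$. Every weight of $S^{(1)}$ has two coordinates less than $p-1$, so $c\le p-2$. The weight space of $L$ for $c\one-\ve_1$ has dimension $m-1$ and is spanned by the elements
\[
D_{1b}(x^{c\one+\ve_b})=(c+1)^{-1}\bigl[x_b^2\D_1,\,D_{1b}(x^{c\one+\ve_1-\ve_b})\bigr],\qquad b\ne1 .
\]
They lie in $[L_1,L_{k-1}]$, and $k=cm-1\ge2$. So $\D_1\notin\delta L_k$, a contradiction.

\emph{Type $H$.} Suppose $k=0$. Then $\delta$ sends a quadratic monomial to a nonzero multiple of a variable. By \eqref{vanish}, $p=3$ and, up to symmetry, the monomial is $x_1^2$ and $\mu_1=-3$. Now $r\ge2$ and $x_1^2=\{x_1x_2,x_1y_2\}$. Both factors are killed by $\delta$ for weight reasons, a contradiction.

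Hence $k\ge1$. Since $x_i$ and $y_i$ lie in $\delta L_k$, we have $|\pm1-\mu_i|\le p-1$, so $\mu_i=0$ for all $i$. Thus $\mu=-n\eta$ and $k=2n-1$. We will show that $\delta$ kills all the monomials $x_1w^d$ with $|d|=n$ and $d_1\le p-2$, which contradicts $x_1\in\delta L_k$.

If $n\ge2$, choose $l$ with $d_l>0$. Then $\{x_1w_l,\,w_1w^d/w_l\}\in[L_1,L_{k-1}]$ equals $(d_1+1)x_1w^d$ if $l\ne1$ and $d_1x_1w^d$ if $l=1$. In both cases the coefficient is nonzero.

If $n=1$, then $\delta$ kills $x_1y_l^2$ ($l\neq1$), $x_1^3$ and $x_1^2y_2$ for weight reasons. It remains to use $L_0$-linearity and the relations
\[
\{x_l^2,x_1y_l^2\}=4x_1w_l,\qquad \{x_1^3,y_1^2\}=6x_1w_1,\qquad \{x_1^2y_2,x_2y_1\}=2x_1w_2-x_1w_1 ,
\]
the second when $p\ge5$ and the third when $p=3$.

\emph{Type $K$.} Some monomial is sent to a nonzero constant. Its weight is $-\mu\in p\Lambda$, so it has the form $z^bw^c$ with $n=b+|c|$ a positive multiple of $p$. Here $k=2n-2\ge2$, and $c\neq0$ because $b<p$. Write $w^c=w_iw^d$. In \eqref{Kbr} the coefficient $b+|d|$ equals $-1$, and $z^p=0$. Descending induction on $b$ shows that all such monomials lie in $[L_1,L_{k-1}]$. So $\delta$ kills them, a contradiction.
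\end{proof}

The next lemma replaces the computations with divided powers in \cite{BK}. The obstruction that it exhibits is the squaring cocycle studied in \cite{Vi}.

\begin{lemma}\label{obstr}
Fix $j$. There is no automorphism $\sum_{k=0}^pt^k\delta_k$ of $L\otimes\FF[t]/(t^{p+1})$ such that $\delta_0=1$, $\delta_1=\ad E_j$, and each $\delta_k$ has weight $k\wt E_j$.
\end{lemma}

\begin{proof}
Suppose there is one. For $1<k<p$, induction shows that $\delta_k-\delta_1^k/k!$ is a derivation of weight $k\wt E_j$. It is zero by Lemma \ref{der}.

We may permute the indices and, in types $H$ and $K$, apply the substitutions $x_i\mapsto y_i$, $y_i\mapsto-x_i$, $z\mapsto z-w_i$. After rescaling $t$, we may therefore assume that $\delta_1=\D$ is differentiation with respect to $x_1$ or, in type $K$, with respect to $z$.

Let $[u,v]^\sim$ denote the bracket computed with ordinary, untruncated polynomials, and let $\D^{(p)}$ be the $p$-th divided power of $\D$ on polynomials. Comparing the Leibniz rules for $\delta_p$ and $\D^{(p)}$ gives
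\begin{equation}\label{leib}
\delta_p[u,v]=\D^{(p)}[u,v]^\sim\quad\text{in }L,\qquad\text{whenever }\delta_pu=\delta_pv=0 .
\end{equation}

For $\D=\D/\D x_1$, take $u$ and $v$ from the following table.
\[
\begin{array}{l|lll}
 & u & v & [u,v]^\sim\\ \hline
W,\ p\ge5 & x_1^2\D_1 & x_1^{p-1}\D_1 & -3x_1^p\D_1\\
W,\ p=3 & x_1^2\D_2 & x_1x_2\D_2 & x_1^3\D_2\\
W,\ p=2;\ \ S & x_1^{p-1}\D_2 & x_1x_2\D_3 & x_1^p\D_3\\
H,\ p\ge5 & x_1^{p-1}y_1 & x_1^2y_1 & -3x_1^py_1\\
H,\ p=3 & x_1^2x_2^2 & x_1y_2 & 2x_1^3x_2\\
K,\ p\ge3 & x_1^{p-1} & x_1z & x_1^p\\
K,\ p=2 & x_1x_2 & x_1y_2 & x_1^2
\end{array}
\]
In every row $u,v\in L$; in type $S$, $v$ is $D_{32}(x_1x_2^2)/2$ or $D_{34}(x_1x_2x_4)$. Subtracting $p\ve_1$ from the weight of $u$ or $v$ gives a weight of negative degree different from all $\wt E_i$, so $\delta_pu=\delta_pv=0$. The left side of \eqref{leib} is zero and the right side is not.

Now let $\D=\D/\D z$. Then $\delta_p$ kills every monomial of degree less than $2p$, and every monomial of degree $2p$ whose weight is not $p\eta$. By \eqref{Kbr} and \eqref{leib}, $\delta_p(z^{p-1}w_i)=1$. If $p\ge3$, this contradicts \eqref{leib} applied to $[zw_1,z^{p-1}]=-z^{p-1}w_1$.

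If $p=2$, then $[zx_2,y_2w_1]=zw_1+w_1w_2$ gives $\delta_2(w_1w_2)=1$. Applying \eqref{leib} to $[x_1x_2,zy_1y_2]=zw_1+zw_2+w_1w_2$ now gives $1+1+1=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Put $\Gs=\AAut(L)$ and $\Hs=\AAut(\ca,\ell_X)$. Let $\Qs\subset\Gs$ be the stabilizer of the filtration by the subspaces $L_{\ge k}$. Let $\Us\subset\Gs$ consist of those $g$ for which $g-1$ strictly lowers degrees.

\medskip
{\bf Step 1}: $\Ad$ is a closed imbedding.

Its kernel has zero Lie algebra by Lemma \ref{trans}. If an automorphism $\sigma$ of $\ca$ commutes with $L$, then $(\sigma-1)\ca$ is an $L$-stable subspace of $\M$, so $\sigma=1$. Thus the kernel is trivial, and we regard $\Hs$ as a subgroup scheme of $\Gs$.

\medskip
{\bf Step 2}: $\Qs\subset\Hs$.

Let $\bar L$ be the restricted subalgebra of $W$ generated by $L$. It is graded, it satisfies $\bar L_{<0}=L_{<0}$, and it imbeds in $\Der(L)$ by Lemma \ref{trans}. Sending $f\in\ca$ to the functional $a\mapsto(af)(0)$ defines a homomorphism of algebras and of $\bar L$-modules
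\[
\ca\longrightarrow\Hom_{u(\bar L_{\ge0})}\bigl(u(\bar L),\FF\bigr),
\]
where $u$ denotes the restricted enveloping algebra. It is injective by Lemma \ref{trans}, and both sides have dimension $p^m$.

Let $R$ be a commutative $\FF$-algebra and $\phi\in\Qs(R)$. Conjugation by $\phi$ preserves $p$-th powers and the filtration of $\Der(L)\otimes R$. Hence it preserves $\bar L\otimes R$ and $\bar L_{\ge0}\otimes R$. By the isomorphism above, $\phi=\Ad\sigma$ for an automorphism $\sigma$ of $\ca\otimes R$ that preserves $\M\otimes R$.

In types $S$ and $H$, the form $\sigma\omega_X$ is annihilated by $L$. So it has constant coefficients and is $L_0$-invariant, which makes it a multiple of $\omega_X$.

In type $K$, the value of $\omega_K$ at the origin spans the annihilator of $L_{\ge-1}$. Hence $\sigma\omega_K\wedge\omega_K$ generates an $L$-stable $\ca$-submodule of $\M\Omega^2\otimes R$. This submodule is zero by Lemma \ref{trans}. Thus $\sigma\in\Hs(R)$ in all cases.

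\medskip
{\bf Step 3}: $\Us$ has height one, and $\Us\subset\Hs$.

By Lemma \ref{der}, the Lie algebra of $\Us$ is $\ad L_{<0}$. The algebra $\FF[\Us]$ is $\Lambda$-graded, and it is generated by the matrix entries of $g-1$, whose degrees are nonzero and of the same sign. So it is generated by weight vectors $a_1,\dots,a_m$ dual to $E_1,\dots,E_m$.

Let $I$ be the ideal of relations in the polynomial ring on the $a_i$. Put $\mathfrak n=(a_1,\dots,a_m)$ and $I_0=(a_1^p,\dots,a_m^p)$. The Frobenius kernel of $\Us$ has order $p^m$, so $I\subset I_0$.

Suppose $I\ne I_0$. By the graded Nakayama lemma, $I$ does not map onto $I_0/\mathfrak nI_0$. The $a_i^p$ have distinct weights, so $I\subset\mathfrak nI_0+(a_i^p:i\ne j)$ for some $j$. Then $a_j\mapsto t$, $a_i\mapsto0$ ($i\ne j$) defines a point of $\Us$ over $\FF[t]/(t^{p+1})$ of the kind forbidden by Lemma \ref{obstr}. Hence $\Us$ has height one. Since $\Us\cap\Hs$ has the same Lie algebra as $\Us$, it equals $\Us$.

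\medskip
{\bf Step 4}: $\Gs=\Hs$.

We first check that $\Us\Qs$ is open in $\Gs$ (cf.\ \cite[Proposition 2.1.8]{CGP}). Consider the open subscheme of $\mathrm{GL}(L)$ consisting of the products $uq$, where $u-1$ lowers degrees and $q$ preserves the filtration. Let $\beta$ be the bracket of $L$, viewed as a tensor of degree $0$. If $uq$ fixes $\beta$, then $q\beta-\beta=u^{-1}\beta-\beta$. The left side has only components of degree $\ge0$ and the right side only components of degree $<0$. So $u$ and $q$ both lie in $\Gs$, as required.

By Step 3, $\Us\Qs$ has the same points as $\Qs$, so it is also closed. Thus $\Gs^\circ\subset\Us\Qs\subset\Hs$ and $\Gs^\circ_{red}=\Qs^\circ_{red}$.

The group $\Qs_{red}$ is a semidirect product of a connected unipotent group and the group $Z$ of automorphisms that preserve degrees. By Step 2, $Z$ is $\mathrm{GL}_m$ in types $W$ and $S$, and $\mathrm{GSp}_{2r}$ in type $H$. In type $K$, an element of $Z$ acts linearly on the $x_i,y_i$ and sends $z$ to $cz+f(x,y)$ with $f$ quadratic. Its linear part must multiply $\sum y_idx_i$ by $c$ modulo exact forms, and it then determines $f$. So $Z=\mathrm{GSp}_{2r}$ for odd $p$, while for $p=2$ it is the group of similitudes of the quadratic form $\sum x_iy_i$, with $r\ge2$.

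In all cases $Z^\circ$ is reductive with one-dimensional center. Therefore the image of the cocharacter $\lambda$ defining the $\ZZ$-grading is a maximal torus in the radical of $\Gs^\circ_{red}$. Any $g\in\Gs(\FF)$ normalizes this radical. After multiplying $g$ by an element of $\Qs(\FF)$, we get $g\lambda g^{-1}=\lambda^{\pm1}$.

The minus sign would give $\dim L_k=\dim L_{-k}$ for all $k$. This is false: in the range \eqref{range}, $L_2\ne0$ in types $W,S,H$, and $L_3\ne0$ in type $K$. So $g\in\Qs(\FF)$, and $\Gs=\Gs(\FF)\,\Gs^\circ=\Hs$.
\end{proof}

\section{Group gradings}\label{sec4}

The field $\FF$ is arbitrary again. Let $(A,\ell)$ be a form of the pair $(\ca,\ell_X)$, that is, a form $A$ of $\ca$ with a space $\ell$ of differential forms that becomes $\ell_X$ over $\overline{\FF}$. Definition \ref{dfL} attaches to it a form $L(A,\ell)$ of $L$. We call the pair \emph{$G$-graded} if $A$ is $G$-graded and $\ell$ is a graded subspace. In this case $L(A,\ell)$ inherits a $G$-grading.

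\begin{corollary}\label{transfer}
The assignment $(A,\ell)\mapsto L(A,\ell)$ is a bijection between the isomorphism classes of $G$-graded forms of $(\ca,\ell_X)$ and those of $G$-graded forms of $L$.
\end{corollary}

\begin{proof}
By faithfully flat descent, the forms of an object correspond to the torsors under its automorphism group scheme \cite[Chapter 17]{Wa2}. So Theorem \ref{aut} shows that $(A,\ell)\mapsto L(A,\ell)$ is an equivalence between the two groupoids of forms, and that it identifies their automorphism group schemes. A $G$-grading is the same as a morphism from the diagonalizable group scheme $\operatorname{Spec}\FF G$ to the automorphism group scheme \cite[Section 1.4]{EK}. The result follows.
\end{proof}

In a form $(A,\ell)$, the space $\ell$ is of the following kind.
\begin{itemize}
\item[$(S)$] $\ell=\FF\omega$, where $\omega$ is exact and generates $\Omega^m_A$.
\item[$(H)$] $\ell=\FF\omega$, where $\omega$ is an exact nondegenerate $2$-form.
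\item[$(K)$] $\ell=A\theta$, where $\theta$ is part of a basis of $\Omega^1_A$ and $d\theta$ is nondegenerate on $\ker\theta$.
\end{itemize}
In the graded case, $\omega$ or $\theta$ can be taken homogeneous (recall that $A$ is local). Its degree will be denoted by $g_0$.

The proofs below classify all graded pairs satisfying $(S)$, $(H)$ or $(K)$. When $G$ is trivial and $\FF=\overline{\FF}$, each yields a single class. So all these pairs are indeed forms of $(\ca,\ell_X)$, and Corollary \ref{transfer} applies to them.

We begin with the algebra $A$ alone. Let $G_{[p]}=\{g\in G\mid g^p=e\}$.

\begin{df}
A \emph{core} is a finite-dimensional graded unital $\FF$-subalgebra $\cD$ of the group algebra $\FF^{1/p}G_{[p]}$. We write $P$ for its support, $\EE=\cD_e$, and $\dim\cD=p^n$.
\end{df}

The $p$-th power of a nonzero homogeneous element of $\cD$ lies in $\FF^\times$. Hence $\EE$ is a field, $P$ is a finite elementary $p$-group, and graded $\cD$-modules have homogeneous bases. Concretely, a core is given by a finite extension $\EE\subset\FF^{1/p}$ of $\FF$, a finite subgroup $P\subset G_{[p]}$, and a homomorphism $\chi:P\to(\FF^{1/p})^\times/\EE^\times$, through $\cD_g=\EE\chi(g)g$.

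Take a $p$-basis of $\EE$ over $\FF$, together with nonzero homogeneous elements whose degrees form a basis of $P$. This gives a presentation
\[
\cD=\FF[u_1,\dots,u_n]/(u_i^p-c_i),\qquad c_i\in\FF^\times,
\]
with all $u_i$ homogeneous. The module $\Der(\cD)$ has the basis $u_i\,\D/\D u_i$, of degree $e$.

The \emph{type} of a graded $\cD$-module $M$ of finite rank is the function $\kappa:G/P\to\ZZ_{\ge0}$ that counts, in each coset, the degrees of a homogeneous basis of $M^*$. We put $|\kappa|=\sum_c\kappa(c)$.

Let $A$ be a $G$-graded form of $\ca$. All $p$-th powers in $A$ lie in $\FF$, so there is a homomorphism of graded algebras
\[
\rho:A\to\FF^{1/p}G_{[p]},\qquad a\mapsto(a^p)^{1/p}g\quad(a\in A_g).
\]
Its image $\cD$ is a core, and its kernel $J$ is nilpotent. Let $T=\Der(A)/J\Der(A)$. This is the $\cD$-module dual to $\Omega^1_A/J\Omega^1_A$, and it contains $\Der(\cD)$. For a differential form $\omega$ on $A$, let $\omega_\cD$ be its image under $\rho$.

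Graded isomorphisms commute with $\rho$. So they preserve $\cD$, the type $\kappa$ of $T$, and the forms $\omega_\cD$.

\begin{prop}\label{coord}
We have $A\cong\cD[x_1,\dots,x_t]/(x_1^p,\dots,x_t^p)$, where $t=m-n$ and the $x_i\in J$ are homogeneous.
\end{prop}

\begin{proof}
Homogeneous preimages of the $u_i$ have the same $p$-th powers $c_i$, so they define a graded section $\cD\to A$. Let $x_1,\dots,x_t\in J$ be homogeneous and give a $\cD$-basis of $J/J^2$. They generate $A$ over $\cD$ and satisfy $x_i^p=0$. The section gives $\Omega^1_A/J\Omega^1_A=\Omega^1_\cD\oplus J/J^2$, so $n+t=m$. As $\dim A=p^m$, there are no other relations.
\end{proof}

We call $u_1,\dots,u_n,x_1,\dots,x_t$ \emph{coordinates} on $A$.

\begin{theorem}\label{thW}
Let $\FF$ be any field of characteristic $p$, with $(p,m)$ as in \eqref{range}. The $G$-graded forms of $W(m;\one)$ are classified up to isomorphism by the pairs $(\cD,\kappa)$, where $\cD$ is a core and $\kappa:G/P\to\ZZ_{\ge0}$ satisfies $|\kappa|=m$ and $\kappa(P)\ge n$.
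\end{theorem}

\begin{proof}
Apply Corollary \ref{transfer} and Proposition \ref{coord}. The function $\kappa$ counts the degrees of the coordinates modulo $P$. The degrees of the $x_i$ are arbitrary, and multiplying $x_i$ by a homogeneous unit of $\cD$ moves its degree freely within its coset.
\end{proof}

For fine abelian group gradings, their equivalence and their universal groups, see \cite[Chapter 1]{EK}.

\begin{corollary}
Let $A$ be a form of $\ca$ with residue field $\EE_A\subset\FF^{1/p}$. Up to equivalence, the fine gradings on $\Der(A)$ correspond to the pairs $(\Xi,s)$, where $\Xi$ is a finite subgroup of $(\FF^{1/p})^\times/\FF^\times$ that generates the field $\EE_A$, and $\rk\Xi\le s\le m$. The universal group is $\ZZ_p^s\times\ZZ^{m-s}$.
\end{corollary}

\begin{proof}
Fine gradings correspond to maximal diagonalizable subgroup schemes \cite[Section 1.4]{EK}, so we may work with $A$. Any grading is refined by assigning the standard generators of $\ZZ_p^s\times\ZZ^{m-s}$ to the coordinates, where $s=n$. The refinement has one-dimensional components, so it is fine, and the indicated group is universal.

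Its core is given by a homomorphism $\chi:\ZZ_p^s\to(\FF^{1/p})^\times/\FF^\times$. Up to automorphisms of the group, $\chi$ is determined by its image $\Xi$. Finally, Theorem \ref{thW} for the trivial group shows that the underlying algebra is determined by its residue field, which is generated by $\Xi$.
\end{proof}

We turn to special algebras. The successive approximation in the next proof follows \cite{BK}, where the idea is credited to Kuznetsov and Yakovlev.

\begin{theorem}\label{thS}
Let $\FF$ be any field of characteristic $p$, with $(p,m)$ as in \eqref{range}. The $G$-graded forms of $S(m;\one)^{(1)}$ are classified up to isomorphism by the data $(\cD,\kappa,g_0,\FF\omega_\cD)$, where
\begin{enumerate}
\item[1)] $(\cD,\kappa)$ is as in Theorem \ref{thW}, and $g_0P=\prod_{c\in G/P}c^{\kappa(c)}$;
\item[2)] $\omega_\cD=0$ if $n<m$, while for $n=m$ it is a nonzero exact element of $\Omega^m_\cD$ of degree $g_0$.
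\end{enumerate}
\end{theorem}

\begin{proof}
The data are invariants. They satisfy 1) and 2) because $\omega$ is a homogeneous unit times $\nu=du_1\wedge\dots\wedge du_n\wedge dx_1\wedge\dots\wedge dx_t$. If $n=m$, then $A=\cD$ and there is nothing more to prove.

Let $t\ge1$. The forms $u\nu$, with $u$ a homogeneous unit of $\cD$, are exact. They realize all the degrees allowed by 1).

For uniqueness, let $\omega$ and $\omega'$ satisfy $(S)$ on the same $A$ and have the same degree. Introduce a $\ZZ$-grading, called the \emph{order}, in which $\cD$ has order $0$ and each $x_i$ has order $1$. It is compatible with $d$ and with the $G$-grading. The lowest components of $\omega$ and $\omega'$ have order $t$ and differ by a factor in $\EE^\times$. After multiplying $x_1$ by that factor, we may assume that they are equal, say to $\omega_t$.

Suppose that $\omega'-\omega$ begins in order $t+k$, where $k\ge1$. Its component of this order is $d\beta$, for some $\beta$ of order $t+k$ and degree $g_0$. Define $\xi$ by $\iota_\xi\omega_t=\beta$. Then $\xi$ has order $k$ and degree $e$, so $\xi(A)\subset J$. The substitution $v\mapsto v+\xi(v)$ on the coordinates therefore defines a graded automorphism $\sigma$. Modulo orders greater than $t+k$,
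\[
\sigma\omega\equiv\omega+\xi(\omega_t)=\omega+d\beta\equiv\omega' .
\]
Finitely many such steps carry $\omega$ to $\omega'$.
\end{proof}

For the remaining two types we need some linear algebra over $\cD$.

\begin{df}
A \emph{metric module} of degree $g_0$ is a graded $\cD$-module $M$ of finite rank together with an element $\varphi$ of degree $g_0$ in $\Lambda^2M^*$ if $p$ is odd, or in $S^2M^*$ if $p=2$. Thus $\varphi$ is an alternating or a quadratic form. For $p=2$, its rank and nondegeneracy refer to its polarization. Isometries are required to preserve degrees.

A function $\kappa$ is \emph{$g_0$-symmetric} if $\kappa(c)=\kappa(g_0c^{-1})$ for all $c\in G/P$, and this number is even whenever $c=g_0c^{-1}$.
\end{df}

\begin{lemma}\label{witt}
Let $M$ be a nondegenerate metric module of degree $g_0$ and type $\kappa$. Let $(U,\varphi_U)$ be a metric module of degree $g_0$ that has a basis of $k$ elements of degree $e$.
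\begin{enumerate}
\item[1)] Any two isometric imbeddings $U\to M$ differ by an isometry of $M$.
\item[2)] Suppose that $p$ is odd or $\FF=\overline{\FF}$. Then $M$ is determined by $\kappa$, and the types that occur are exactly the $g_0$-symmetric ones. The module $U$ imbeds isometrically in $M$ if and only if
\[
\kappa(P)\ge k\quad(g_0\notin P),\qquad\qquad \kappa(P)\ge2k-\rk\varphi_U\quad(g_0\in P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a coset $c$, put $M[c]=\sum_{g\in c}M_g$. Then $M[c]=\cD\otimes_\EE M_g$ for any $g\in c$. The form pairs $M[c]$ with $M[g_0^{-1}c^{-1}]$ and with no other summand.

If these two cosets differ, then $\varphi$ vanishes on each of the two summands, and their sum is hyperbolic. In this case every graded automorphism of $M[c]$ extends to an isometry.

If they coincide, then $\varphi$ on $M_g$ takes values in a one-dimensional $\EE$-space. So $M[c]$ is obtained by extending scalars from a nondegenerate alternating or quadratic space over $\EE$.

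Any imbedding of $U$ lands in $M[P]$. Thus 1) follows from Witt's extension theorem over $\EE$; see \cite[\S8]{EKM} for $p=2$.

Under the hypothesis of 2), there is exactly one nondegenerate space over $\EE$ in each even dimension. The least dimension of a nondegenerate space containing $U_e$ is $2k-\rk\varphi_U$. If $g_0\notin P$, then $\varphi_U=0$ for degree reasons. This proves 2).
\end{proof}

Define a map $\fd$ on $1$-forms by $\fd(f\,dg)=df\cdot dg$. The product is taken in $\Lambda^2\Omega^1_A$ if $p$ is odd, so that $\fd=d$, and in $S^2\Omega^1_A$ if $p=2$. In the latter case $\fd$ is well defined because $2\,dg\cdot dh=0$, and the polarization of $\fd\theta$ is $d\theta$. In both cases
\[
\fd(df)=0,\qquad \fd(f\theta)=df\cdot\theta+f\,\fd\theta .
\]
A homogeneous $1$-form $\theta$ makes $T$ a metric module, with the form $\fd\theta$ modulo $J$. Its restriction to $\Der(\cD)$ is $\fd\theta_\cD$.

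The following is our version of the Darboux--Weinstein theorem. It holds for all $p$ and $m$.

\begin{prop}\label{darboux}
Let $\cD$ be a core and let $\alpha\in\Omega^1_\cD$ have degree $g_0$.
\begin{enumerate}
\item[1)] Let $M\supset\Der(\cD)$ be a metric module of degree $g_0$ whose form extends $\fd\alpha$. Let $\vartheta\in M^*$ have degree $g_0$ and extend $\alpha$. Then there is a pair $(A,\theta)$ with core $\cD$ such that $\theta$ has degree $g_0$, $\theta_\cD=\alpha$, $T=M$ as metric modules, and $\theta\equiv\vartheta$ modulo $J$.
\item[2)] Let $(A,\theta)$ and $(A',\theta')$ have core $\cD$, with $\theta,\theta'$ of degree $g_0$ and $\theta_\cD=\theta'_\cD=\alpha$. Suppose that $T$ and $T'$ are nondegenerate and isometric. Then there is a graded isomorphism $\sigma:A\to A'$ such that $\sigma(d\theta)=d\theta'$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Choose a graded complement to $\Der(\cD)$ in $M$, and let $x_1,\dots,x_t$ be a homogeneous basis of its dual. Put $A=\cD[x_1,\dots,x_t]/(x_i^p)$ and
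\[
\theta=\alpha+\sum x_i\alpha_i+\sum c_{ij}x_i\,dx_j+d\Bigl(\sum b_ix_i\Bigr),\qquad \alpha_i\in\Omega^1_\cD,\quad c_{ij},b_i\in\cD .
\]
Modulo $J$, we have $\theta\equiv\alpha+\sum b_i\,dx_i$ and
\begin{equation}\label{jet}
\fd\theta\equiv\fd\alpha+\sum dx_i\cdot\alpha_i+\sum c_{ij}\,dx_i\cdot dx_j .
\end{equation}
Suitable homogeneous coefficients give any prescribed extensions of $\alpha$ and $\fd\alpha$.

2) By Lemma \ref{witt}, there is an isometry $T'\to T$ that is the identity on $\Der(\cD)$. Its transpose $h:\Omega^1_A/J\Omega^1_A\to\Omega^1_{A'}/J'\Omega^1_{A'}$ commutes with the projections to $\Omega^1_\cD$. The kernel of the second projection is $J'/J'^2$.

Hence, for each coordinate $v$ on $A$, we can choose $v'\in A'$ of the same degree with $\rho(v')=\rho(v)$ and $dv'\equiv h(dv)$. Then $v'^p=v^p$, so $v\mapsto v'$ defines a graded homomorphism. It induces isomorphisms on $\cD$ and on $J/J^2$, so it is an isomorphism. We may thus assume that $A=A'$ and that $\gamma=\theta'-\theta$ satisfies $\gamma_\cD=0$ and $\fd\gamma\equiv0$ modulo $J$.

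We claim that $\gamma\in dA+J^2\Omega^1_A$. For $c\in\cD$ we have $c\,dx_i=d(cx_i)-x_i\,dc$. So, modulo $dA+J^2\Omega^1_A$, we can write $\gamma\equiv\sum x_i\alpha_i+\sum c_{ij}x_i\,dx_j$. As in \eqref{jet}, the vanishing of $\fd\gamma$ gives $\alpha_i=0$ and $c_{ij}=c_{ji}$. When $p=2$ it also gives $c_{ii}=0$. Therefore, modulo $J^2\Omega^1_A$, the form $\sum c_{ij}x_i\,dx_j$ is the differential of
\[
\sum_{i<j}c_{ij}x_ix_j+\tfrac12\sum_i c_{ii}x_i^2,
\]
where the last sum is omitted if $p=2$. This proves the claim.

Now suppose that $\theta'-\theta\in dA+\beta$, where $\beta\in J^k\Omega^1_A$ has degree $g_0$ and $k\ge2$. Since $d\theta$ is nondegenerate, there is $\xi\in J^k\Der(A)$ of degree $e$ with $\iota_\xi d\theta=\beta$. Let $\sigma$ be the graded automorphism given on coordinates by $v\mapsto v+\xi(v)$.

For $f\in A$ we have $\sigma f\equiv f+\xi(f)$ modulo $J^{2k}$, and $d(\xi(v))\in J^{k-1}\Omega^1_A$. Hence
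\[
\sigma\theta\equiv\theta+\xi(\theta)=\theta+\beta+d(\theta(\xi))\pmod{J^{2k-1}\Omega^1_A}.
\]
So $\theta'-\sigma\theta\in dA+J^{2k-1}\Omega^1_A$. As $2k-1>k$ and $J$ is nilpotent, repeating this step makes the difference exact.
\end{proof}

\begin{theorem}\label{thH}
Let $\FF$ be any field of odd characteristic $p$, with $r\ge2$ if $p=3$. The $G$-graded forms of $H(2r;\one)^{(2)}$ are classified up to isomorphism by the data $(\cD,\kappa,g_0,\FF\omega_\cD)$, where
\begin{enumerate}
\item[1)] $\cD$ is a core, $g_0\in G$, and $\kappa$ is $g_0$-symmetric with $|\kappa|=2r$;
\item[2)] $\omega_\cD\in\Omega^2_\cD$ is exact of degree $g_0$, possibly zero;
\item[3)] $\kappa(P)\ge n$ if $g_0\notin P$, and $\kappa(P)\ge2n-\rk\omega_\cD$ if $g_0\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The data are invariants. They satisfy 1)--3) by Lemma \ref{witt}, applied to $\Der(\cD)\subset T$.

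Conversely, given the data, write $\omega_\cD=d\alpha$ with $\alpha$ of degree $g_0$. Imbed $\Der(\cD)$ isometrically in the nondegenerate module of type $\kappa$. Proposition \ref{darboux}(1) then produces a form $\omega=d\theta$ with these data.

For uniqueness, suppose that $\omega$ and $\omega'$ have the same data, and rescale so that $\omega_\cD=\omega'_\cD$. Choose homogeneous primitives $\theta$ and $\theta'$. The form $\theta_\cD-\theta'_\cD$ is closed. Adding to $\theta'$ its image under a graded section $\cD\to A'$, we get $\theta_\cD=\theta'_\cD$. The modules $T$ and $T'$ are isometric by Lemma \ref{witt}, so Proposition \ref{darboux}(2) applies.
\end{proof}

In the contact case, let $C\subset T$ be the kernel of $\theta$ modulo $J$, equipped with the restriction of $\fd\theta$. It is a nondegenerate metric module of rank $2r$. For a homogeneous unit $u\in\cD$, we write $uC$ for the same module with its form multiplied by $u$.

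\begin{theorem}\label{thK}
Let $\FF$ be any field of characteristic $p$, with $r\ge2$ if $p=2$. The $G$-graded forms of $K(2r+1;\one)^{(1)}$ are classified up to isomorphism by the data $(\cD,g_0,\theta_\cD,C)$, where
\begin{enumerate}
\item[1)] $\cD$ is a core, $g_0\in G$, and $\theta_\cD\in\Omega^1_\cD$ has degree $g_0$ and may be zero;
\item[2)] $C$ is an isometry class of nondegenerate metric modules of rank $2r$ and degree $g_0$, in which $(\ker\theta_\cD,\fd\theta_\cD)$ imbeds isometrically.
\end{enumerate}
The data are taken modulo $(g_0,\theta_\cD,C)\sim(g_0\deg u,\,u\theta_\cD,\,uC)$, where $u$ runs over the homogeneous units of $\cD$.
\end{theorem}

For odd $p$, Lemma \ref{witt} allows one to replace $C$ by its type and the imbedding condition by an inequality.

\begin{proof}
A homogeneous generator $\theta$ of $\ell$ is unique up to a homogeneous unit $u$ of $A$, and $\fd(u\theta)=u\,\fd\theta$ on $\ker\theta$. So the class of the data is an invariant. Condition 2) holds because $\Der(\cD)\cap C=\ker\theta_\cD$.

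To realize given data, put $M=C\oplus\cD v$ with $\deg v=g_0^{-1}$. Define $\vartheta\in M^*$ by $\vartheta(C)=0$ and $\vartheta(v)=1$. Extend the imbedding $\ker\theta_\cD\to C$ to $\Der(\cD)\to M$ as follows: if $\theta_\cD\ne0$, send a homogeneous element on which $\theta_\cD$ equals $1$ to $v$. The forms on $C$ and on $\Der(\cD)$ agree on their intersection, so they have a common extension to $M$. Now apply Proposition \ref{darboux}(1).

For uniqueness, we pass to the symplectization. Homogeneous units of $\cD$ lift to $A$, so we may assume that $(A,\theta)$ and $(A',\theta')$ have equal data. Let $\tilde A=A[\zeta]/(\zeta^p-1)$, graded by $G\times\ZZ_p$, where $\deg\zeta$ generates the second factor. Its core is $\tilde\cD=\cD[\zeta]$. The form $\zeta\theta$ is homogeneous, its image in $\Omega^1_{\tilde\cD}$ is $\zeta\theta_\cD$, and
\[
\fd(\zeta\theta)=\zeta\bigl(\zeta^{-1}d\zeta\cdot\theta+\fd\theta\bigr).
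\]
So, up to the factor $\zeta$, the metric module of $(\tilde A,\zeta\theta)$ is the extension to $\tilde\cD$ of $T\oplus\cD\epsilon$. Here $\epsilon=\zeta\,\D/\D\zeta$, and the form is the one in parentheses.

The vector $\epsilon$ is isotropic, and $\epsilon^\perp=C\oplus\cD\epsilon$. Hence $T\oplus\cD\epsilon$ is the orthogonal sum of $C$ and a hyperbolic plane with isotropic basis of degrees $e$ and $g_0^{-1}$. In particular, it is nondegenerate and is determined by the data.

Proposition \ref{darboux}(2), for the group $G\times\ZZ_p$, now gives a graded isomorphism $\sigma:\tilde A\to\tilde A'$ with $\sigma\,d(\zeta\theta)=d(\zeta\theta')$. As $\sigma$ respects the $\ZZ_p$-grading, we have $\sigma A=A'$ and $\sigma\zeta=u\zeta$ for a unit $u\in A'_e$. Thus $d\bigl(\zeta(u\,\sigma\theta-\theta')\bigr)=0$. Taking the coefficient of $d\zeta$, we get $u\,\sigma\theta=\theta'$. So $\sigma$ carries $A\theta$ to $A'\theta'$.
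\end{proof}

\begin{remark}\label{underlying}
For trivial $G$, the four theorems classify the forms of $L$. Forgetting a grading composes $\rho$ with the augmentation $\FF^{1/p}G\to\FF^{1/p}$. So the data of the underlying ungraded algebra consist of the image $\EE_A$ of $\cD$, the image of $\omega_\cD$ or $\theta_\cD$ in $\Omega^\bullet_{\EE_A}$, and, in type $K$, the space $C\otimes_\cD\EE_A$. The isomorphism classes of $G$-gradings on a \emph{given} form of $L$ therefore correspond to the data whose image is the datum of that form.
\end{remark}

\begin{corollary}\label{split}
In type $K$, assume that $p$ is odd or $\FF=\overline{\FF}$; otherwise let $\FF$ be arbitrary. The $G$-gradings on $L$ itself are classified up to isomorphism by the following data. In each case $P\subset G$ is an elementary $p$-group of finite rank $s$, $V=\FF\otimes_\ZZ P$, and $\kappa:G/P\to\ZZ_{\ge0}$.
\begin{itemize}
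\item[$(W)$] $(P,\kappa)$, with $|\kappa|=m$ and $\kappa(P)\ge s$.
\item[$(S)$] $(P,\kappa,g_0)$, with $(P,\kappa)$ as in $(W)$, $g_0P=\prod c^{\kappa(c)}$, and $g_0\ne e$ if $s=m$.
\item[$(H)$] $(P,\kappa,g_0,\Pi)$, where $\Pi$ is zero or, if $g_0\in P\setminus\{e\}$, may be a line in $V/\FF(1\otimes g_0)$.
\item[$(K)$] $(P,\kappa,g_0P,\Pi)$, where $\Pi$ is zero or, if $g_0\in P$, may be a line in $V$.
\end{itemize}
In the last two cases, $\kappa$ is $g_0$-symmetric with $|\kappa|=2r$. It satisfies $\kappa(P)\ge s$ if $g_0\notin P$, and $\kappa(P)\ge2s-2\dim\Pi$ if $g_0\in P$.
\end{corollary}

\begin{proof}
Under our assumptions, $L$ is the only form with $\EE_A=\FF$. By Remark \ref{underlying}, the relevant cores are the group algebras $\cD=\FF P$.

Identify $1\otimes g\in V$ with $g^{-1}dg$. The component of degree $g\in P$ of $\Omega^\bullet_\cD$ is then $g\,\Lambda^\bullet V$, and $d$ acts on it as exterior multiplication by $1\otimes g$. So a nonzero exact form of degree $g_0$ can exist only for $g_0\in P\setminus\{e\}$. An exact $s$-form of this degree is unique up to a scalar. The nonzero exact $2$-forms of this degree have rank $2$, and up to scalars they correspond to the lines in $V/\FF(1\otimes g_0)$.

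In type $K$ with $g_0\in P$, rescale so that $g_0=e$. Then $\theta_\cD\in V$ is closed and is defined up to a scalar. It remains to apply the four theorems and Lemma \ref{witt}.
\end{proof}

Finally, we show that Theorem \ref{aut} does not extend to the Hamiltonian algebras in characteristic $2$. Here $L$ is again the span of the monomials other than the top one, modulo constants. It is simple for $r\ge2$ \cite{BE}.

\begin{prop}\label{fail}
Let $p=2$ and $r\ge2$. Then the Hamiltonian algebra $L$ has a $\ZZ_2$-grading that is not induced by any grading on $\ca$.
\end{prop}

\begin{proof}
The Batalin--Vilkovisky operator $\Delta=\sum\D_{x_i}\D_{y_i}$ satisfies
\[
\Delta^2=0\qquad\text{and}\qquad \{f,g\}=\Delta(fg)+\Delta(f)g+f\Delta(g).
\]
These identities imply that $\Delta$ is a derivation of the bracket, and it preserves $L$. The operator $\mathcal E:f\mapsto f+\sum x_if_{x_i}$ is also a derivation of $L$, with $\mathcal E^2=\mathcal E$ and $[\mathcal E,\Delta]=\Delta$. Hence $(\mathcal E+\Delta)^2=\mathcal E+\Delta$, and the eigenspaces of $\mathcal E+\Delta$ form a $\ZZ_2$-grading.

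If this grading were induced from $\ca$, then $\mathcal E+\Delta$ would equal $\ad\xi$ for some $\xi\in W$, so it would lower degrees by at most $1$. But $\mathcal E$ preserves degrees, and $\Delta(x_1y_1x_2)=x_2$.
\end{proof}

\begin{thebibliography}{CGP}

\bibitem[AS]{AS} H. P. Allen and M. E. Sweedler, \emph{A theory of linear descent based upon Hopf algebraic techniques}, J. Algebra \textbf{12} (1969), 242--294.

\bibitem[BK]{BK} Y. Bahturin and M. Kochetov, \emph{Group gradings on restricted Cartan-type Lie algebras}, Pacific J. Math. \textbf{253} (2011), 289--319; arXiv:1001.0191.

\bibitem[BeKa]{BeKa} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.

\bibitem[BE]{BE} T. Brough and B. Eick, \emph{Graded Lie algebras of Cartan type in characteristic 2}, arXiv:1510.02289.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

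\bibitem[EK]{EK} A. Elduque and M. Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.

\bibitem[KL]{KL} A. Krutov and A. Lebedev, \emph{On gradings modulo 2 of simple Lie algebras in characteristic 2}, SIGMA \textbf{14} (2018), 130.

\bibitem[Leb]{Leb} A. Lebedev, \emph{Non-degenerate bilinear forms in characteristic 2, related contact forms, simple Lie algebras and superalgebras}, arXiv:math/0601536.

\bibitem[Ma]{Ma} C.-M. Marle, \emph{Sous-vari\'et\'es de rang constant d'une vari\'et\'e symplectique}, Ast\'erisque \textbf{107--108} (1983), 69--86.

\bibitem[McG]{McG} J. McGraw, \emph{Gradings by groups on graded Cartan type Lie algebras}, arXiv:1002.4893.

\bibitem[SW]{SW} S. Serconek and R. L. Wilson, \emph{Classification of forms of restricted simple Lie algebras of Cartan type}, Comm. Algebra \textbf{19} (1991), 1603--1628.

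\bibitem[Sk1]{Sk1} S. Skryabin, \emph{Modular Lie algebras of Cartan type over algebraically non-closed fields. I, II}, Comm. Algebra \textbf{19} (1991), 1629--1741; \textbf{23} (1995), 1403--1453.

\bibitem[Sk2]{Sk2} S. Skryabin, \emph{On the automorphism group schemes of Lie algebras of Witt type}, Comm. Algebra \textbf{29} (2001), 4047--4077.

\bibitem[Sk3]{Sk3} S. Skryabin, \emph{The normal shapes of the symplectic and contact forms over algebras of divided powers}, arXiv:1906.11496.

\bibitem[St]{St} H. Strade, \emph{Simple Lie algebras over fields of positive characteristic. I}, de Gruyter, 2004.

\bibitem[Vi]{Vi} F. Viviani, \emph{Infinitesimal deformations of restricted simple Lie algebras I}, J. Algebra \textbf{320} (2008), 4102--4131.

\bibitem[Wa1]{Wa1} W. C. Waterhouse, \emph{Automorphism schemes and forms of Witt Lie algebras}, J. Algebra \textbf{17} (1971), 34--40.

\bibitem[Wa2]{Wa2} W. C. Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

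\end{thebibliography}

\end{document}
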